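\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\spl}{\mathsf{split}}
\newcommand{\shf}{\mathsf{shift}}
\newcommand{\rot}{\mathsf{rotate}}
\newcommand{\sB}{\mathsf{B}}\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}\newcommand{\sG}{\mathsf{G}}
\newcommand{\sL}{\mathsf{L}}\newcommand{\sM}{\mathsf{M}}
\newcommand{\sO}{\mathsf{O}}\newcommand{\sR}{\mathsf{R}}
\newcommand{\sS}{\mathsf{S}}\newcommand{\sV}{\mathsf{V}}
\newcommand{\sW}{\mathsf{W}}\newcommand{\sff}{\mathsf{f}}
\newcommand{\cycto}{\mathrel{{\circ}\!{\rightarrow}}}
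\newcommand{\up}{\operatorname{up}}
\newcommand{\low}{\operatorname{low}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rl}[1]{\textup{(#1)}}

\begin{document}

\title[Termination of Cycle Rewriting by Transformation]
{Termination of Cycle Rewriting by Transformation:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{string rewriting, cycle rewriting, termination, relative termination}

\begin{abstract}
Sabel and Zantema proved that three transformations, $\spl$, $\shf$ and $\rot$,
reduce termination of cycle rewriting to termination of string rewriting in a sound
and complete way, and that the same holds for relative termination. We give a short,
self-contained proof of all these statements.

The main idea is to fold a cycle onto two tracks. Every string, well-formed or not,
then denotes a tuple of cycles, and completeness of $\spl$ and $\shf$ is checked on
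the rules alone. For $\rot$ we use that the system is deterministic except for one
guess. The proof also shows that $\spl$ remains sound and complete without its copy
of the alphabet and without its return phase.
\end{abstract}
\maketitle

\section{Introduction}
A cycle is what remains of a string when one forgets where it begins. String rewrite
rules also act on cycles, and there a left-hand side may occur across the seam.
This affects termination. The rule $ab\to bba$ terminates on strings, but it can be
applied forever to the cycle $ab$, because every later cycle again has an $a$
followed by a $b$.

Termination of cycle rewriting was first investigated in \cite{ZKB14}, where string
termination was reduced to it. Reductions in the other direction make the existing
provers for string termination available for cycles. Three of them, called $\spl$,
$\shf$ and $\rot$, were introduced by Sabel and Zantema in \cite{SZ15}. The main
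result of their paper \cite{SZ17} is that, for each of these transformations $\psi$
and every string rewrite system $R$,
\begin{center}
\emph{$R$ is cycle terminating if and only if $\psi(R)$ is string terminating,}
\end{center}
together with the corresponding equivalence for relative termination. Our subject is
the proof of this result.

The `if' direction, soundness, is a direct simulation. The difficulty lies in the
`only if' direction, completeness, because $\psi(R)$ has to terminate on \emph{all}
strings over its alphabet. Most of these encode no cycle: they may lack an end marker,
or contain many control symbols in any order. In \cite{SZ17}, type introduction
\cite{Z94} is first extended to relative termination. Then each transformation is
given a typing, strings are padded to one particular type, the possible shapes of
such strings are listed, a decoding is defined for every shape, and every rule is
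examined in every shape. Further arguments cover the relative variants. We know of
no other proof.

We deal with ill-formed strings by giving them a meaning. Flatten a cycle into an
upper track, read from left to right, and a lower track, read from right to left, as
in Fig.~\ref{fig:fold}. A letter can be on either track, and a symbol $\#$ joins the
two tracks on each of its sides. Any string with $k$ symbols $\#$ now denotes $k+1$
cycles. A homomorphism maps each rule of $\spl(R)$ or $\shf(R)$ either to a move that
slides letters along a cycle or to a rewrite step of $R$, and completeness follows by
the pigeonhole principle. The system $\rot(R)$ behaves like a Turing machine that makes
a single guess per round. Hence the computations exhibited for soundness are the only
ones, and they prove completeness as well. Each time we treat relative termination
first and obtain termination from it.

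\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,thick]
\draw[->] (0,0.45) -- (5,0.45);
\draw (5,0.45) arc (90:-90:0.45);
\draw[->] (5,-0.45) -- (0,-0.45);
\draw (0,-0.45) arc (270:90:0.45);
\node[fill=white] at (1,-0.45) {$c$};
\node[fill=white] at (2,-0.45) {$b$};
\node[fill=white] at (3,0.45) {$d$};
\node[fill=white] at (4,0.45) {$a$};
\node at (-0.3,-1.2) {$\#$};
\node at (1,-1.2) {$\tilde c$};
\node at (2,-1.2) {$\tilde b$};
\node at (3,-1.2) {$d$};
\node at (4,-1.2) {$a$};
\node at (5.3,-1.2) {$\#$};
\end{tikzpicture}
\caption{A string and the cycle $dabc$ between its two symbols $\#$}
\label{fig:fold}
\end{figure}

The transformations and the simulations are those of Sabel and Zantema, and so is the
plan of decoding strings into cycles. Closest to our two tracks is their decoding for
$\shf$, which reads one copy of the alphabet backwards in a well-typed string
\cite[Section~3.3]{SZ17}. What we add is a reading that is defined symbol by symbol on
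all strings and that also covers $\spl$. Sliding letters around a bend is familiar
from the diagrams for compact closed categories \cite{KL80,PZ23}. For $\rot$ we isolate
one head by the classical argument for Turing machine encodings \cite{HL78}, which is
also a two-sorted case of the decomposition behind type introduction. All that we use
is proved below.

Section~\ref{sec:prel} fixes the notation. Section~\ref{sec:trans} introduces foldings
and then treats the three transformations (Theorems~\ref{thm:split}, \ref{thm:shift}
and \ref{thm:rotate}). Section~\ref{sec:small} derives a smaller transformation, and
Section~\ref{sec:concl} concludes. The matrix interpretations of \cite{SZ17} are an
independent topic and are not discussed.

\section{Preliminaries}\label{sec:prel}

\subsection{String Rewriting}
A \emph{string rewrite system} (SRS) over a finite alphabet $\Sigma$ is a finite set
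$R$ of rules $\ell\to r$ with $\ell\in\Sigma^+$ and $r\in\Sigma^*$. The empty string
is $\eps$. A rule $\rho=(\ell\to r)$ gives the steps $x\ell y\to_\rho xry$, and $\to_R$
is the union of these relations. A \emph{reduction} is a sequence of consecutive steps,
and $R$ is \emph{string terminating} if it has no infinite reduction. We need one
termination criterion, a form of the Knuth--Bendix order \cite{KB70}.

\begin{lemma}\label{lem:order}
Give every symbol a positive integer weight and an integer rank. Suppose that every
rule either decreases the total weight, or preserves it and decreases the rank of the
first symbol. Then the SRS is string terminating.
\end{lemma}
\begin{proof}
In an infinite reduction the weight is eventually constant. From then on every step
decreases the sequence of ranks lexicographically, so no string is repeated. But only
finitely many strings have a given weight.
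\end{proof}

When we apply this lemma, all weights not mentioned are $1$ and all ranks not
mentioned are $0$.

\subsection{Cycle Rewriting}
Write $u\sim v$ if $u=xy$ and $v=yx$ for some $x,y$. A \emph{cycle} is an equivalence
class $[u]$ of $\sim$. A rule $\rho=(\ell\to r)$ gives the cycle steps
$[\ell w]\cycto_\rho[rw]$ for $w\in\Sigma^*$. In particular $u\to_\rho v$ implies
$[u]\cycto_\rho[v]$. An SRS is \emph{cycle terminating} if its rules admit no infinite
reduction of cycles.

\begin{lemma}\label{lem:seam}
If $[u]\cycto_\rho[v]$ with $\rho=(\ell\to r)$, then
\begin{enumerate}
\item[(i)] $u=x\ell y$ and $xry\sim v$ for some $x,y$, or
\item[(ii)] $u=swp$ and $wr\sim v$ for some $w$ and some non-empty $p,s$ with $\ell=ps$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $u=u_1u_2$, $u_2u_1=\ell w$ and $rw\sim v$ for some $u_1,u_2,w$. If $u_2$ is
empty or has the prefix $\ell$, then (i) holds. Otherwise (ii) holds with $p=u_2$.
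\end{proof}

\subsection{Relative Termination}
Let $S\subseteq R$. Then $S$ is \emph{string terminating relative to} $R$ if no
$R$-reduction of strings applies rules of $S$ infinitely often. For reductions of
cycles, the same condition says that $S$ is \emph{cycle terminating relative to} $R$.
For $S=R$ these notions are string termination and cycle termination of $R$.

\section{From Cycle Termination to String Termination}\label{sec:trans}
Each transformation $\psi$ below turns an SRS $R$ over $\Sigma$ into an SRS $T=\psi(R)$
over a larger alphabet $\Gamma$ with end markers $\sB$ and $\sE$. Some rules of $T$ are
\emph{main} rules, and each of these \emph{belongs} to the rule of $R$ from which it
is built. The other rules are \emph{auxiliary}. For $S\subseteq R$, let $T_S$ consist
of the main rules that belong to rules of $S$. The pair $(T_S,T)$ is the relative
variant $\psi_{\mathit{rel}}(S,R)$ of \cite{SZ17}.

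We call $\psi$ \emph{sound} if string termination of $T$ always implies cycle
termination of $R$. We call it \emph{sound for relative termination} if string
termination of $T_S$ relative to $T$ always implies cycle termination of $S$ relative
to $R$. In both cases \emph{complete} refers to the converse implication.

Say that $T$ \emph{simulates} $R$ if, for all $u,v\in\Sigma^*$ and $\rho\in R$ with
$[u]\cycto_\rho[v]$, there is a reduction $\sB u\sE\to_T^*\sB v'\sE$ with $v'\sim v$
that uses a main rule belonging to $\rho$.

\begin{lemma}\label{lem:frame}
Let $\psi$ be complete for relative termination. Suppose that, for every $R$, the
system $\psi(R)$ simulates $R$ and its auxiliary rules are string terminating. Then
$\psi$ is sound and complete, both for termination and for relative termination.
\end{lemma}
\begin{proof}
Given a cycle reduction with infinitely many $S$-steps, simulate its steps one after
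the other. This gives a $T$-reduction with infinitely many $T_S$-steps, so $\psi$ is
sound for relative termination. Taking $S=R$, we find that $R$ is cycle terminating if
and only if every $T$-reduction has finitely many main steps. As the auxiliary rules
terminate, the latter means that $T$ is string terminating.
\end{proof}

\subsection{Folding}
Let $\tilde\Sigma=\{\tilde a\mid a\in\Sigma\}$ be a fresh copy of $\Sigma$, and let
$\Delta=\Sigma\cup\tilde\Sigma\cup\{\#\}$. For $u=a_1\cdots a_n\in\Sigma^*$ put
$\tilde u=\tilde a_n\cdots\tilde a_1$; note the reversal. For
$x\in(\Sigma\cup\tilde\Sigma)^*$, let $\up(x)$ be the letters of $x$ from $\Sigma$, read
from left to right. Let $\low(x)$ be the letters of $x$ from $\tilde\Sigma$, read from
right to left and with their tildes removed. Thus $\low(\tilde u)=u$ and
$\low(xy)=\low(y)\low(x)$. Put
\[
\langle x\rangle=\up(x)\low(x)\in\Sigma^*.
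\]
Every $w\in\Delta^*$ is uniquely of the form $x_0\#x_1\#\cdots\#x_k$, where the
\emph{segments} $x_i$ do not contain $\#$. It denotes the tuple of cycles
\[
\Phi(w)=\bigl([\langle x_0\rangle],\ldots,[\langle x_k\rangle]\bigr).
\]
Let $\equiv$ be the least congruence on $\Delta^*$ such that, for all $u,v\in\Sigma^*$,
\begin{equation}\label{eq:slide}
\tilde u\,v\equiv v\,\tilde u,\qquad\quad
\#\,u\equiv\#\,\tilde u,\qquad\quad
u\,\#\equiv\tilde u\,\#.
\end{equation}
In the picture, letters on different tracks pass each other, and letters slide around
the left and the right bend.

\begin{lemma}\label{lem:fold}
Let $w,w'\in\Delta^*$ and $\rho\in R$. If $w\equiv w'$, then $\Phi(w)=\Phi(w')$.
If $w\to_\rho w'$, then $\Phi(w')$ arises from $\Phi(w)$ by a $\cycto_\rho$-step in one
component.
\end{lemma}
\begin{proof}
An application of one of the equations \eqref{eq:slide} changes only one segment.
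The first equation preserves $\up$ and $\low$. For the second and the third we have
\[
\langle ux\rangle=u\langle x\rangle\sim\langle x\rangle u=\langle\tilde ux\rangle
\qquad\text{and}\qquad
\langle xu\rangle=\up(x)\,u\,\low(x)=\langle x\tilde u\rangle.
\]
A step with $\rho=(\ell\to r)$ replaces a segment $x\ell y$ by $xry$, and
$\langle x\ell y\rangle=\up(x)\,\ell\,\langle y\rangle\low(x)\to_\rho\langle xry\rangle$.
\end{proof}

\begin{definition}
A \emph{folding} of $T$ is a monoid homomorphism $h:\Gamma^*\to\Delta^*$ such that
every rule $\alpha\to\beta$ of $T$ satisfies the following:
\begin{itemize}
\item if the rule is auxiliary, then $h(\alpha)\equiv h(\beta)$;
\item if it is a main rule belonging to $\rho$, then $h(\alpha)\equiv w\to_\rho h(\beta)$
for some $w$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:fold}
If $\psi(R)$ has a folding for every $R$, then $\psi$ is complete for relative
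termination.
\end{proposition}
\begin{proof}
Apply $\Phi\circ h$ to the strings of a $T$-reduction with infinitely many $T_S$-steps.
Both $\equiv$ and $\to_\rho$ are closed under contexts. So by Lemma~\ref{lem:fold} an
auxiliary step leaves the tuple unchanged, and a main step belonging to $\rho$ makes a
$\cycto_\rho$-step in one component. The number of components is constant. Hence one
component undergoes an $R$-reduction of cycles with infinitely many $S$-steps.
\end{proof}

\subsection{The Transformation Split}
If a left-hand side $ps$ lies across the seam, $\spl(R)$ removes $s$ at the left end
and sends a symbol recording this to the right end. There $p$ is replaced, and a
symbol $\sL$ returns. In all three definitions, $a$ and $b$ range over $\Sigma$, and
all sans-serif symbols and all copies of $\Sigma$ are fresh.

\begin{definition}[\cite{SZ17}]\label{def:split}
Let $R=\{\ell_1\to r_1,\ldots,\ell_n\to r_n\}$, and let
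$\overline\Sigma=\{\overline a\mid a\in\Sigma\}$ be a copy of $\Sigma$. For every $i$
and every $j$ with $1\le j<|\ell_i|$ take a symbol $\sR_{i,j}$, and in connection with
this symbol write $\ell_i=ps$ with $|p|=j$. The rules of $\spl(R)$ are
\[
\begin{array}{ll@{\qquad\qquad}ll}
\rl{splitA}&\ell_i\to r_i &
\rl{splitD}&\sR_{i,j}\,a\to\overline a\,\sR_{i,j}\\
\rl{splitB}&\overline a\,\sL\to\sL\,a &
\rl{splitE}&\sB\,s\to\sW\,\sR_{i,j}\\
\rl{splitC}&\sW\,\sL\to\sB &
\rl{splitF}&\sR_{i,j}\,p\,\sE\to\sL\,r_i\,\sE.
\end{array}
\]
The main rules are \rl{splitA} and \rl{splitF}.
\end{definition}

\begin{proposition}\label{prop:split-sim}
The SRS $\spl(R)$ simulates $R$.
\end{proposition}
\begin{proof}
In case (i) of Lemma~\ref{lem:seam} apply \rl{splitA}. In case (ii) we have
\[
\sB swp\sE\to\sW\sR_{i,j}wp\sE\to^*\sW\overline w\,\sR_{i,j}p\sE
\to\sW\overline w\,\sL r_i\sE\to^*\sW\sL wr_i\sE\to\sB wr_i\sE.\qedhere
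\]
\end{proof}

\begin{proposition}\label{prop:split-fold}
A folding of $\spl(R)$ is given by
\[
h(a)=h(\overline a)=a,\qquad h(\sR_{i,j})=\tilde s,\qquad
h(\sB)=h(\sW)=h(\sE)=\#,\qquad h(\sL)=\eps.
\]
\end{proposition}
\begin{proof}
Rule \rl{splitA} is mapped to itself. In \rl{splitB} and in \rl{splitC} both sides have
the same image. Rules \rl{splitD} and \rl{splitE} become $\tilde sa\equiv a\tilde s$
and $\#s\equiv\#\tilde s$. For \rl{splitF} we have
$\tilde s\,p\,\#\equiv p\,\tilde s\,\#\equiv p\,s\,\#\to r_i\,\#$, by the rule
$\ell_i\to r_i$.
\end{proof}

\begin{theorem}\label{thm:split}
For both termination and relative termination, $\spl$ is sound and complete.
\end{theorem}
\begin{proof}
The auxiliary rules terminate by Lemma~\ref{lem:order}: give rank $2$ to $\sB$ and all
$\sR_{i,j}$, and rank $1$ to the letters of $\overline\Sigma$. Now
Lemma~\ref{lem:frame} applies, by Propositions~\ref{prop:fold}, \ref{prop:split-sim}
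and \ref{prop:split-fold}.
\end{proof}

\subsection{The Transformation Shift}
The system $\shf(R)$ carries a bounded number of letters from the left end to the
right end, and then makes one string rewrite step. From now on $\Sigma_B,\ldots,\Sigma_E$
are copies of $\Sigma$, and $w_X$ is the copy of $w\in\Sigma^*$ over $\Sigma_X$.

\begin{definition}[\cite{SZ17}]
Let $N$ be the least natural number with $|\ell|\le N+1$ for all $(\ell\to r)\in R$.
The rules of $\shf(R)$ are
\[
\begin{array}{ll@{\qquad\qquad}ll}
\rl{shiftA}&\sB\to\sW\,\sM^N\sV & \rl{shiftF}&\sW\,\sV\to\sR\,\sL\\
\rl{shiftB}&\sM\to\eps & \rl{shiftG}&\sL\,a\to a_C\,\sL\\
\rl{shiftC}&\sM\,\sV\,a\to\sV\,a_B &
\rl{shiftH}&\sL\,\ell\to\sD\,r\quad\text{for }(\ell\to r)\in R\\
\rl{shiftD}&b_B\,a\to a\,b_B & \rl{shiftI}&a_C\,\sD\to\sD\,a\\
\rl{shiftE}&a_B\,\sE\to a\,\sE & \rl{shiftJ}&\sR\,\sD\to\sB.
\end{array}
\]
The main rules are \rl{shiftH}.
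\end{definition}

\begin{proposition}\label{prop:shift-sim}
The SRS $\shf(R)$ simulates $R$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:seam} we can write $u=st$ with $|s|\le N$, $ts=x\ell y$ and
$xry\sim v$; in case (i) take $s=\eps$. For $a\in\Sigma$ and $w\in\Sigma^*$ we have
$\sM\sV aw\sE\to\sV a_Bw\sE\to^*\sV wa_B\sE\to\sV wa\sE$. Using this $|s|$ times,
we obtain
\begin{align*}
\sB st\sE&\to^*\sW\sM^{|s|}\sV st\sE\to^*\sW\sV ts\sE\to\sR\sL x\ell y\sE\\
&\to^*\sR x_C\sL\ell y\sE\to\sR x_C\sD ry\sE\to^*\sR\sD xry\sE\to\sB xry\sE.\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{prop:shift-fold}
A folding of $\shf(R)$ is given by
\[
h(a)=h(a_C)=a,\qquad h(a_B)=\tilde a,\qquad
\sB,\sV,\sR,\sE\mapsto\#,\qquad \sW,\sM,\sL,\sD\mapsto\eps.
\]
\end{proposition}
\begin{proof}
Rules \rl{shiftC}, \rl{shiftD} and \rl{shiftE} become $\#a\equiv\#\tilde a$,
$\tilde ba\equiv a\tilde b$ and $\tilde a\#\equiv a\#$. Rule \rl{shiftH} becomes
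$\ell\to r$. In every other rule both sides have the same image.
\end{proof}

\begin{theorem}\label{thm:shift}
For both termination and relative termination, $\shf$ is sound and complete.
\end{theorem}
\begin{proof}
Give weight $N+2$ to $\sB$ and $\sD$, rank $2$ to $\sB$ and $\sL$, and rank $1$ to $\sW$
and the letters of $\Sigma_B\cup\Sigma_C$. Rules \rl{shiftB}, \rl{shiftC} and
\rl{shiftJ} decrease the weight. The other auxiliary rules preserve it and decrease
the first rank, so the auxiliary rules terminate by Lemma~\ref{lem:order}. Now
Lemma~\ref{lem:frame} applies, by Propositions~\ref{prop:fold}, \ref{prop:shift-sim}
and \ref{prop:shift-fold}.
\end{proof}

\subsection{The Transformation Rotate}
The system $\rot(R)$ guesses a factorization $pq$ of the string, moves $q$ to the
front letter by letter, and then rewrites a prefix.

\begin{definition}[\cite{SZ17}]
The rules of $\rot(R)$ are
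\[
\begin{array}{ll@{\qquad\qquad}ll}
\rl{rotA}&\sB\,\sE\to\sW\,\sE & \rl{rotI}&\sR\,\sS\,a\to\sL\,a_C\,\sS\\
\rl{rotB}&\sB\,a\to\sO\,\sC\,a_D\,\sG & \rl{rotJ}&\sR\,\sS\,\sE\to\sF\,\sE\\
\rl{rotC}&\sG\,a\to a_D\,\sG & \rl{rotK}&a_D\,\sF\to\sF\,a\\
\rl{rotD}&\sG\,a\to\sL\,a_C\,\sS & \rl{rotL}&\sC\,\sF\to\sff\\
\rl{rotE}&\sG\,\sE\to\sF\,\sE & \rl{rotM}&a_E\,\sff\to\sff\,a\\
\rl{rotF}&b_D\,\sL\,a_C\to\sL\,a_C\,b_B & \rl{rotN}&\sO\,\sff\to\sW\\
\rl{rotG}&\sC\,\sL\,a_C\to a_E\,\sC\,\sR &
\rl{rotO}&\sW\,\ell\to\sB\,r\quad\text{for }(\ell\to r)\in R.\\
\rl{rotH}&\sR\,a_B\to a_D\,\sR
\end{array}
\]
The main rules are \rl{rotO}.
\end{definition}

We partition the alphabet into \emph{left symbols}, \emph{heads} and \emph{right symbols}:
\[
\Lambda=\{\sO,\sC\}\cup\Sigma_D\cup\Sigma_E,\qquad
Q=\{\sB,\sW,\sG,\sL,\sR,\sF,\sff\},\qquad
P=\{\sS,\sE\}\cup\Sigma\cup\Sigma_B\cup\Sigma_C.
\]
A \emph{block} is a string in $\Lambda^*QP^*$. Both sides of every rule are blocks, so
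blocks rewrite to blocks. The main rules are the only rules for the head $\sW$. For
any other head, the symbols around it determine the applicable rule, except for the
choice between \rl{rotC} and \rl{rotD}. We can therefore list all computations from
a block with head $\sB$.

\begin{lemma}\label{lem:run}
Let $x\in\Lambda^*$ and $u\in\Sigma^*$, and let $z\in P^*$ not begin with a letter
of $\Sigma$. If $z$ begins with $\sE$, then the blocks with head $\sW$ that are
reachable from $x\sB uz$ by auxiliary steps are exactly the blocks $x\sW vz$ with
$v\sim u$. Otherwise no block with head $\sW$ is reachable.
\end{lemma}
\begin{proof}
If $u=\eps$, only \rl{rotA} can apply, and the claim is clear. Otherwise a maximal
auxiliary reduction starts with \rl{rotB} and some number of \rl{rotC}-steps. These
lead to $x\sO\sC p_D\sG qz$, where $u=pq$ and $p\ne\eps$. Every such factorization can
be chosen, and all later steps are forced, as follows.

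Each letter $a$ of $q$ in turn is picked up, the first by \rl{rotD} and the others by
\rl{rotI}. If $t$ is the part of $q$ before it, then \rl{rotF}, \rl{rotG} and
\rl{rotH} perform the round trip
\[
\sO\,t_E\,\sC\,p_D\,\sL\,a_C\,\sS\to^*\sO\,t_E\,\sC\,\sL\,a_C\,p_B\,\sS
\to\sO\,(ta)_E\,\sC\,\sR\,p_B\,\sS\to^*\sO\,(ta)_E\,\sC\,p_D\,\sR\,\sS.
\]
So we arrive at $x\sO q_E\sC p_D\sR\sS z$ if $q\ne\eps$, and we are at
$x\sO q_E\sC p_D\sG z$ if $q=\eps$. Here the reduction stops unless $z$ begins with
$\sE$. If it does, then \rl{rotJ} or \rl{rotE} applies, followed by
\rl{rotK}--\rl{rotN}:
\[
x\sO q_E\sC p_D\sF z\to^*x\sO q_E\sC\sF pz\to x\sO q_E\sff pz
\to^*x\sO\sff qpz\to x\sW qpz.
\]
The strings $qp$ obtained in this way are exactly the strings $v\sim u$.
\end{proof}

\begin{proposition}\label{prop:rot-sim}
The SRS $\rot(R)$ simulates $R$.
\end{proposition}
\begin{proof}
If $u\sim\ell w$ and $v\sim rw$, then $\sB u\sE\to^*\sW\ell w\sE\to\sB rw\sE$ by
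Lemma~\ref{lem:run} and \rl{rotO}.
\end{proof}

\begin{proposition}\label{prop:rot-complete}
The transformation $\rot$ is complete for relative termination.
\end{proposition}
\begin{proof}
Consider a reduction with infinitely many $T_S$-steps. Cut its strings between any two
adjacent symbols of which the first is not in $\Lambda$ and the second is not in $P$.
Both sides of a rule contain no cut, begin outside $P$ and end outside $\Lambda$. So
each step takes place within one piece, and it neither creates nor removes a cut.
Hence one piece undergoes infinitely many $T_S$-steps. This piece contains a head
and no cut, so it is a block.

After its first main step the block is of the form $x\sB uz$, with $x,u,z$ as in
Lemma~\ref{lem:run}. By that lemma, its next main step starts from some $x\sW vz$
with $v\sim u$. Let this step belong to $\rho=(\ell\to r)$. Since $z$ does not begin
with a letter of $\Sigma$, we have $v=\ell w$ for some $w$. The result is $x\sB rwz$,
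which again has the required form, and $[u]\cycto_\rho[rw]$. Repeating the argument
gives a cycle reduction with infinitely many $S$-steps.
\end{proof}

\begin{theorem}\label{thm:rotate}
For both termination and relative termination, $\rot$ is sound and complete.
\end{theorem}
\begin{proof}
Give weight $4$ to $\sB$ and weight $2$ to $\sG$. Give rank $2$ to $\sB,\sG,\sR,\sC$
and rank $1$ to the letters of $\Sigma_D\cup\Sigma_E$. Rules \rl{rotA}, \rl{rotE},
\rl{rotJ}, \rl{rotL} and \rl{rotN} decrease the weight. The other auxiliary rules
preserve it and decrease the first rank, so the auxiliary rules terminate by
Lemma~\ref{lem:order}. Now Lemma~\ref{lem:frame} applies, by
Propositions~\ref{prop:rot-sim} and \ref{prop:rot-complete}.
\end{proof}

\begin{remark}
There is a reason for treating $\rot$ differently. For distinct $a,b,c\in\Sigma$,
auxiliary steps lead from $\sO a_E\sC b_D\sG c\sE$ both to $\sW abc\sE$ and to
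$\sW acb\sE$, and $[abc]\ne[acb]$. So no invariant of the auxiliary rules, defined on
all strings, can assign the cycle $[u]$ to every $\sW u\sE$.
\end{remark}

\section{A Smaller Transformation}\label{sec:small}
In \cite{SZ17} the copy $\overline\Sigma$ is included in $\spl(R)$ for the sake of
completeness, and $\sW$ and $\sL$ ensure that only one symbol $\sR_{i,j}$ is under way
at a time. The folding in Proposition~\ref{prop:split-fold} ignores both precautions,
and indeed neither is needed.

\begin{theorem}
In the notation of Definition~\ref{def:split}, let $\psi(R)$ consist of
\[
\begin{array}{l@{\qquad}l@{\qquad\qquad}l}
\text{the main rules}&\ell_i\to r_i,&\sR_{i,j}\,p\,\#\to r_i\,\#,\\[2pt]
\text{the auxiliary rules}&\#\,s\to\#\,\sR_{i,j},&\sR_{i,j}\,a\to a\,\sR_{i,j}.
\end{array}
\]
Then $\psi$ is sound and complete, both for termination and for relative termination.
\end{theorem}
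\begin{proof}
We apply Lemma~\ref{lem:frame} with $\sB=\sE=\#$. Case (i) of Lemma~\ref{lem:seam} is
simulated by $\ell_i\to r_i$, and case (ii) by
$\#swp\#\to\#\sR_{i,j}wp\#\to^*\#w\sR_{i,j}p\#\to\#wr_i\#$. The homomorphism that maps
$\sR_{i,j}$ to $\tilde s$ and fixes all other symbols is a folding, by the calculations
for Proposition~\ref{prop:split-fold}. So Proposition~\ref{prop:fold} gives
completeness for relative termination. The auxiliary rules terminate by
Lemma~\ref{lem:order}, with weight $2$ for the letters of $\Sigma$ and rank $1$ for
the symbols $\sR_{i,j}$.
\end{proof}

\section{Conclusions}\label{sec:concl}
We have reproved the soundness and completeness theorems of \cite{SZ17} for all three
transformations, including their relative variants. For $\spl$ and $\shf$, completeness
for relative termination comes down to the three equations \eqref{eq:slide} and one
homomorphism each. For $\rot$ it comes down to the computation that also proves
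soundness. Whether a given homomorphism is a folding depends only on the rules, so
the method is easy to try on further variants. We have not tested whether the smaller
system of Section~\ref{sec:small} is easier for termination provers than $\spl(R)$.

\end{document}
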